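\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{st}{Statement}
\newtheorem{lem}{Lemma}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\begin{document}
\title{\bf One-parameter functional equations for the\\
matrix and multicomponent KP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compact functional equations of the generalized KP hierarchy contain
three independent shifts of times. It is shown that it is enough to impose
them along curves in the space of shift parameters. For nondegenerate
solutions of the matrix KP, modified KP and singularity manifold equations,
any single nonresonant curve implies the whole hierarchy, so that one
equation for each time is sufficient. For indecomposable normalized
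potentials of the $N$-component hierarchy, $N\ge2$, exactly $2N$ generic
lines are required. In the scalar case the Hirota equations
$(2p_{k+1}(\tilde D)-D_1D_k)\tau\cdot\tau=0$ alone imply the KP hierarchy
for the field $2\partial_x^2\log\tau$.
\end{abstract}

\section{Introduction}
The Kadomtsev--Petviashvili (KP) hierarchy and its matrix and
multicomponent versions are infinite systems of differential equations.
Each of them can be written as one identity for finite shifts of the
times. The differential equations are the coefficients of its expansion
in the shift parameters.

Identities of this kind go back to the addition formulae of Sato and Miwa
\cite{Sato,Miwa}. Bogdanov and Konopelchenko \cite{BK1,BK2} derived them
from the bilinear identity for the Cauchy--Baker--Akhiezer function. They
obtained compact equations for the potential, for the wave function
(modified hierarchy) and for the singularity manifold function; see also
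\cite{NC}. For $N$ components these equations depend on $3N$ parameters.

The converse problem is to find how much of such an identity is needed to
recover the hierarchy. Takasaki and Takebe \cite{TT} proved that the
differential Fay identity \cite{AvM}, which has two parameters, is
equivalent to the scalar hierarchy; see also \cite{Tak,Shigyo}. Teo
\cite{Teo} treated the differential Fay identities of the multicomponent
hierarchy. Dimakis and M\"uller-Hoissen \cite{DMH} showed that the matrix
equation of \cite{BK2} with scalar shifts is equivalent to a two-parameter
equation, and the latter to the noncommutative potential KP hierarchy.
Prokofev and Zabrodin \cite{PZ} recently identified the solutions of the
three-parameter scalar singularity manifold equation with ratios of
$\tau$-functions. All these systems contain identities with at least two
independent parameters, and the number of equations in each degree grows
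with the degree.

For theta functions less is needed. One-parameter families of trisecants
characterize Jacobians \cite{Gun,Wel,AdC}, and so does a single trisecant
\cite{Kr}. The idea of keeping only one free parameter is taken from these
works. Their proofs use the geometry of an abelian variety, which is not
available for a general solution of the hierarchy.

In this paper the compact equations are imposed only along curves in the
space of parameters. The matrix KP hierarchy turns out to follow from its
restriction to {\em any} curve whose tangent avoids an explicit countable
set of resonance conditions, provided that the solution is nondegenerate.
On a line this leaves exactly one equation for each time. The same holds
for the modified and singularity manifold equations. For $N\ge2$
components, $2N$ generic lines are sufficient and $2N-1$ are not. For the
scalar addition formula we describe all solutions with nonconstant field.
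This covers the special Hirota equations discussed in \cite{Tak,CK}, which
are the restriction of the differential Fay identity to the diagonal. We
have not found these results in the literature.

We use the zero curvature form of the functional equations given in
\cite{DMH}, but the curvature is not assumed to vanish. The identities
which it satisfies in any case restrict its lowest term so strongly that a
curve is enough to remove it. The discrete index variables, and with them
the Toda lattice, are not considered. The modified and singularity manifold
equations are treated for scalar shift matrices only.

The curvature form of the equations is set up in section 2. The matrix KP
hierarchy is the subject of section 3, and its modified and singularity
manifold partners of section 4. Section 5 deals with the multicomponent
hierarchy, and section 6 with the $\tau$-function.

\section{Functional equations and their curvature form}
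All functions are formal power series in the times with complex
coefficients. Scalar series form an integral domain, and $f\neq0$ means
that $f$ is not the zero series. The times are $t_{\alpha,k}$,
$1\le\alpha\le N$, $k\ge1$, and $E_\alpha$ are the diagonal matrix units.
For $A=\sum a_\alpha E_\alpha$ put
\[
T_A=\exp\Big(\sum_{\alpha,k}\frac{a_\alpha^k}{k}\,\partial_{\alpha,k}\Big),
\qquad \Delta_A=T_A-1,\qquad \partial=\sum_\alpha\partial_{\alpha,1}.
\]
Let $\phi$ be an $N\times N$ matrix function (the transpose of the
potential $u$ of \cite{BK2}), and let
\[
Y_A=\Delta_A\phi-(T_A\phi)A\phi,\qquad Y_*=\partial\phi-\phi^2 .
\]
The compact form of the multicomponent hierarchy \cite{BK2} is
\begin{equation}\label{M}
M(A_1,A_2,A_3):=\sum_{i,j,k}\epsilon_{ijk}\,A_j\,T_{A_k}(Y_{A_i})\,A_k=0 .
\end{equation}
We say that $\phi$ solves the hierarchy if (\ref{M}) holds identically in
the $3N$ parameters.

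Introduce the operators $\cL_A=1+A\partial+(T_A\phi)A-A\phi$. Multiplying
two of them and writing $\hat\phi=T_AT_B\phi$, one gets
\begin{align}
T_B(\cL_A)\cL_B={}&1+(A+B)\partial+\hat\phi(A+B)-(A+B)\phi+AB\partial^2
\nonumber\\
&+(\hat\phi AB-AB\phi)\partial-\hat\phi AB\phi-AB(\partial\phi)+\cC(A,B),
\label{prod}\\
\cC(A,B)={}&A\,T_B(Y_*)B-T_B(Y_A)B-AY_B .\label{C}
\end{align}
All terms of (\ref{prod}) except the last are symmetric in $A,B$. So the
curvature is a matrix function,
\[
\cK(A,B):=T_B(\cL_A)\cL_B-T_A(\cL_B)\cL_A=\cC(A,B)-\cC(B,A).
\]
In $\sum\epsilon_{ijk}A_k\cC(A_i,A_j)$ the first and the third terms of
(\ref{C}) cancel by antisymmetry, and therefore
\begin{equation}\label{MK}
M=A_3\cK(A_1,A_2)+A_1\cK(A_2,A_3)+A_2\cK(A_3,A_1).
\end{equation}
We call $A$ and $B$ {\em disjoint} if their nonzero entries occupy
different places. In this case $T_AT_B=T_{A+B}$, and (\ref{prod}) and the
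definition of $Y$ give
\begin{align}
T_B(\cL_A)\cL_B&=\cL_{A+B}+\cC(A,B),\label{Ldis}\\
Y_{A+B}&=(1+\hat\phi B)Y_A+T_A(Y_B)(1-A\phi).\label{Ydis}
\end{align}

A {\em curve} $\Gamma$ is a substitution of formal series
$s^\nu v+O(s^{\nu+1})$, $\nu\ge1$, for the vector of parameters. The
vector $v\ne0$ is its {\em direction}, and the substitution $sv$ is a
{\em line}. We shall constantly use the following remark. If a series in
the parameters vanishes on $\Gamma$ and has no terms of degree less than
$m$, then its part of degree $m$ vanishes at $v$.

\section{Matrix KP hierarchy on a curve}
Let $A_1=aI$, $A_2=bI$, $A_3=cI$. Only the derivatives
$\partial_k=\sum_\alpha\partial_{\alpha,k}$ now occur, so we regard $\phi$
as a matrix function of one set of times $t_1=x$, $t_2=y$, $t_3,\dots$.
The case $N=1$ is the scalar hierarchy. Write $T_a$, $\Delta_a$ for
$T_{aI}$, $\Delta_{aI}$, and put
\[
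w_a=\Delta_a\phi,\qquad z_{ab}=\Delta_a\Delta_b\phi,\qquad
L_a=a^{-1}\cL_{aI}=a^{-1}+\partial+w_a .
\]
The curvature $K_{ab}=T_b(L_a)L_b-T_a(L_b)L_a$ equals
\begin{equation}\label{K}
K_{ab}=\partial(w_b-w_a)+z_{ab}\,(b^{-1}-a^{-1}+w_b-w_a)+[w_a,w_b].
\end{equation}
It is an antisymmetric power series in $a,b$, divisible by $ab$. For any
such series $f$ define the power series
\[
\sigma f=\frac{f(a,b)+f(b,c)+f(c,a)}{V},\qquad V=(b-a)(c-a)(c-b).
\]
By (\ref{MK}), $M=abc\,V\,\sigma K$. The restriction of (\ref{M}) to a
curve $\Gamma$ in the space of $(a,b,c)$ will be understood as
\begin{equation}\label{curve}
\sigma K\big|_\Gamma=0 .
\end{equation}
For a curve on which $abc\,V$ vanishes this is the confluent limit of
(\ref{M}). Since $\sigma K(a,b,0)=K_{ab}/(ab(b-a))$, the whole hierarchy is
the equation $K=0$.

Let $h_k$ be the complete homogeneous symmetric polynomials. We call
$\Gamma$ {\em nonresonant} if
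\begin{equation}\label{nonres}
h_k(v_1,v_2,v_3)\ne0,\qquad h_k(v_1^2,v_2^2,v_3^2)\ne0
\qquad\text{for all }k\ge0 .
\end{equation}
Every direction with nonnegative real coordinates is nonresonant. The
direction $(1,q,0)$ is nonresonant unless $q$ is a root of unity different
from $1$.

We call $\phi$ {\em nondegenerate} if the relation
\begin{equation}\label{nondeg}
[Z,\phi_{xx}]=\eta\,\phi_{xxx},
\end{equation}
with a matrix $Z$ and a scalar $\eta$ independent of $x$, is possible only
for $\eta=0$ and scalar $Z$. For $N=1$ this means $\phi_{xxx}\ne0$. For any
$N$ it holds if ${\rm tr}\,\phi_{xxx}\ne0$ and the matrices $\phi_{xx}(0)$,
$\phi_{xxx}(0)$ generate the full matrix algebra.

\begin{st}\label{s1}
A nondegenerate solution of (\ref{curve}) on a nonresonant curve satisfies
$K=0$, that is, it solves the whole matrix KP hierarchy.
\end{st}

We begin with some algebra. Let $\cV_m$, $m\ge3$, be the space of
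antisymmetric forms in $a,b$ of degree $m$ which are divisible by $ab$.
Their coefficients may be matrix functions of the times. Put
\[
e_m=ab^{m-1}-a^{m-1}b=ab(b-a)h_{m-3}(a,b).
\]
The identity $\cyc ab(b-a)(1-sc^j)=V$, valid for $j=1,2$, and the
generating function of the $h_k$ give
\begin{equation}\label{sig}
\sigma e_m=h_{m-3}(a,b,c),\qquad
\sigma\big(ab(b-a)h_k(a^2,b^2)\big)=h_k(a^2,b^2,c^2).
\end{equation}

\begin{lem}\label{l1}
If $f\in\cV_m$ and $\cyc c\,f(a,b)=0$, then $f=\lambda e_m$ with $\lambda$
independent of $a,b$. If also $\sigma f(v)=0$ and $h_{m-3}(v)\neq0$, then
$f=0$.
\end{lem}
Indeed, let $\lambda$ be the coefficient of $ab^{m-1}$ in $f$. The terms of
the cyclic sum which are linear in $c$ give $f-\lambda e_m=0$. The second
assertion follows from (\ref{sig}).

For any family of operators $L_a$ the curvature
$R_{ab}=T_b(L_a)L_b-T_a(L_b)L_a$ obeys the Bianchi identity
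\begin{equation}\label{Bianchi}
\cyc\big(T_c(R_{ab})L_c-T_aT_b(L_c)R_{ab}\big)=0,
\end{equation}
because each of the two cyclic sums is the alternating sum of the six
products $T_aT_b(L_c)T_a(L_b)L_a$. For $R=K$ the coefficients of
$\partial^1$ and $\partial^0$ in (\ref{Bianchi}) are
\begin{align}
&\cyc\Delta_cK_{ab}=0,\label{BI}\\
&\cyc\big((c^{-1}\Delta_c-\partial)K_{ab}+T_c(K_{ab})w_c
-T_aT_b(w_c)K_{ab}\big)=0 .\label{BII}
\end{align}
They will be expanded with the help of
\begin{align*}
\Delta_c&=c\,\partial_1+\tfrac{c^2}2(\partial_2+\partial_1^2)
+\tfrac{c^3}6(2\partial_3+3\partial_1\partial_2+\partial_1^3)+\dots,\\
T_aT_b(w_c)&=w_c+c(a+b)\phi_{xx}+(\text{terms of degree}\ge3).
\end{align*}

Suppose that $K\ne0$. Write $K=X+X'+\dots$, where $0\ne X\in\cV_m$ and
$X'\in\cV_{m+1}$. By (\ref{curve}), $\sigma X(v)=0$. The same is then true
for any form obtained from $X$ by differentiation in the times and by
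multiplication by matrix functions, so lemma \ref{l1} applies to such
forms.

In degree $m+1$ identity (\ref{BI}) reads $\cyc cX_x=0$. Hence $X_x=0$. In
the same degree (\ref{BII}) reads $\cyc c\,(\frac12X_y+[X,\phi_x])=0$.
Hence
\[
\tfrac12X_y+[X,\phi_x]=0 .
\]
The $x$-derivative of this equation is $[X,\phi_{xx}]=0$. By nondegeneracy
the coefficients of $X$ are scalar, and then $X_y=0$.

In degree $m+2$ identity (\ref{BI}) is now $\cyc cX'_x=0$. The series
$\sigma K_x$ vanishes on $\Gamma$ and begins with $\sigma X'_x$, so
$\sigma X'_x(v)=0$. Lemma \ref{l1} gives $X'_x=0$. With all this taken into
account, the part of degree $m+2$ of (\ref{BII}) is
\[
\cyc\Big(\frac c2X'_y+\frac{c^2}3\partial_3X+c\,[X',\phi_x]
-c(a+b)X\phi_{xx}\Big)=0 .
\]
Differentiating it in $x$, one obtains
\[
\Big[\cyc cX'(a,b),\ \phi_{xx}\Big]=\Big(\cyc c\,(a+b)X(a,b)\Big)\phi_{xxx}.
\]
The coefficient of each monomial in $a,b,c$ is a relation of the form
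(\ref{nondeg}). Thus $\cyc c\,(a+b)X=0$, and by lemma \ref{l1}
\[
(a+b)X=\lambda\,ab\,(b^{m-1}-a^{m-1}).
\]
For even $m$ the substitution $b=-a$ gives $\lambda=0$. For $m=2k+3$ we get
$X=\lambda\,ab(b-a)h_k(a^2,b^2)$. Then
$0=\sigma X(v)=\lambda h_k(v_1^2,v_2^2,v_3^2)$ by (\ref{sig}), and again
$\lambda=0$. So $X=0$, and this contradiction proves statement \ref{s1}.

Let us count the equations. By (\ref{K}), the time $t_m$ enters the part of
degree $m$ of $K$ only through the term $m^{-1}e_m\partial_m\phi_x$, and
higher times do not enter. On a line, (\ref{curve}) is therefore a sequence
\[
m^{-1}h_{m-3}(v)\,\partial_m\phi_x+
(\text{terms with }\partial_1,\dots,\partial_{m-1}\text{ only})=0,
\qquad m\ge3,
\]
with one equation for each time. The two-parameter equation $K=0$ has
$\lfloor(m-1)/2\rfloor$ equations in degree $m$.

For lines in the plane $c=0$ the nonresonance condition is also necessary.
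Let $q$ be a root of unity of order $r\ge2$, and let $\phi$ be a
nondegenerate solution of the hierarchy. The function $\phi+t_rI$ is
nondegenerate too. By (\ref{K}) its curvature is $z_{ab}(b^r-a^r)/r$, which
is not zero, since $z_{ab}=ab\,\phi_{xx}+\dots$. Yet it satisfies
(\ref{curve}) on the line $b=qa$, $c=0$.

For scalar $\phi$ and plane curves the degenerate solutions can be found
explicitly. Put
\begin{equation}\label{g}
g_{ab}=1-ab\,\frac{T_a\phi-T_b\phi}{a-b}.
\end{equation}
Then $K_{ab}=(b^{-1}-a^{-1})(g_x+zg)$ and
$\sigma K(a,b,0)=-(g_x+zg)/(ab)^2$.

\begin{st}\label{s2}
Let $N=1$, and let $\Gamma$ be a nonresonant curve in the plane $c=0$ on
which $ab\not\equiv0$. Every solution of (\ref{curve}) either solves the
whole hierarchy or has the form $\phi=\beta x+\gamma(t_2,t_3,\dots)$, where
$\beta$ is constant and $\Delta_a\Delta_b\gamma=0$ on $\Gamma$.
\end{st}
By statement \ref{s1} we may assume that $\phi_{xxx}=0$. On $\Gamma$ the
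functions $g$ and $z$ are then polynomials in $x$ over an integral domain,
with $g\ne0$ and $g_x=-zg$. Comparison of degrees gives $z=0$ and $g_x=0$.
Further,
\[
\frac{T_a-T_b}{a-b}=T_b\,\frac{e^\nabla-1}{\nabla}\,
\sum_{k\ge1}\frac{h_{k-1}(a,b)}k\,\partial_k,\qquad
\nabla=\sum_{k\ge1}\frac{a^k-b^k}k\,\partial_k ,
\]
and the first two factors are invertible. So $g_x=0$ means that
$\sum_kk^{-1}h_{k-1}(a,b)\,\partial_k\phi_x=0$ on $\Gamma$. There
$h_{k-1}(a,b)$ has order exactly $\nu(k-1)$ in $s$. Hence
$\partial_k\phi_x=0$ for $k=1,2,\dots$ in turn, as required.

All functions of the second kind satisfy (\ref{curve}), but they solve the
hierarchy only if $\Delta_a\Delta_b\gamma\equiv0$. For example,
\begin{equation}\label{ex}
\gamma=8t_2t_4-9t_3^2,\qquad \Delta_a\Delta_b\gamma=a^2b^2(a-b)^2
\end{equation}
gives a solution on the diagonal $b=a$ which does not solve the hierarchy.
Thus a nondegeneracy condition cannot be avoided in statement \ref{s1}.

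\section{Modified KP and singularity manifold equations}
For scalar shifts the other two compact equations of \cite{BK2} are
\begin{align}
&\sum_{i,j,k}\epsilon_{ijk}\,a_i^{-1}\,T_{a_k}\big((T_{a_i}\Psi)\Psi^{-1}\big)=0,
\qquad (a_1,a_2,a_3)=(a,b,c),\label{mKP}\\
&\Pi:=T_b\big(\Delta_a\Phi\,(\Delta_c\Phi)^{-1}\big)\,
T_c\big(\Delta_b\Phi\,(\Delta_a\Phi)^{-1}\big)\,
T_a\big(\Delta_c\Phi\,(\Delta_b\Phi)^{-1}\big)=1 .\label{SM}
\end{align}
The matrices $\Psi$ and $\Phi_x$ are assumed to be invertible. As before,
the restriction to a curve is taken after division by $V$; in (\ref{SM})
this means $(\Pi-1)/V=0$.

Both equations are connected with operators of the form
\[
L_a=a^{-1}+\rho_a\partial+\omega_a,\qquad
\rho_a=1+ar+O(a^2),\qquad \omega_a=a\omega+O(a^2).
\]
In each case we shall find a monic operator $\cN$ such that
\begin{equation}\label{frame}
R_{ab}=G_{ab}\,\cN,\qquad
T_c(\cN)L_c=(c^{-1}+\rho_c\partial+\omega'_c)\,\cN,\qquad
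\omega'_c=c\,\omega'+O(c^2),
\end{equation}
where $G_{ab}$ is an antisymmetric matrix series divisible by $ab$.

For equation (\ref{mKP}) take
\[
\theta=\Psi_x\Psi^{-1},\qquad \cN=\partial-\theta,\qquad\rho_a=1,\qquad
\omega_a=a^{-1}(\Delta_a\Psi)\Psi^{-1}-\theta .
\]
Then $aL_a\Psi=T_a\Psi$. So $R_{ab}$ and $T_c(\cN)L_c$ annihilate $\Psi$
and are right multiples of $\cN$. Comparison of coefficients gives
$G_{ab}=\Delta_b\omega_a-\Delta_a\omega_b$ and
$\omega'_c=\omega_c-\Delta_c\theta$, so that
\begin{equation}\label{datam}
r=0,\qquad\omega=\tfrac12(\Psi_y+\Psi_{xx})\Psi^{-1},\qquad
\omega'=\omega-\theta_x .
\end{equation}
The left-hand side of (\ref{mKP}) equals $-\cyc G_{ab}$.

For equation (\ref{SM}) take
\[
\theta=\Phi_{xx}\Phi_x^{-1},\qquad\cN=\partial^2-\theta\partial,\qquad
\rho_a=a^{-1}(\Delta_a\Phi)\Phi_x^{-1},\qquad\omega_a=0 .
\]
Now $aL_a$ acts as $T_a$ on both $\Phi$ and $I$. So $R_{ab}$ and
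$T_c(\cN)L_c$ annihilate $\Phi$ and $I$, and are again right multiples of
$\cN$. One finds
\[
G_{ab}=F_{ab}-F_{ba},\quad F_{ab}=T_b(\rho_a)\rho_b,\qquad
\omega'_c=2(\partial\rho_c)+\rho_c\theta-T_c(\theta)\rho_c ,
\]
and hence
\begin{equation}\label{datas}
r=\tfrac12(\Phi_y+\Phi_{xx})\Phi_x^{-1},\qquad\omega=0,\qquad
\omega'=2r_x+[r,\theta]-\theta_x .
\end{equation}
In these terms $\Pi=F_{ab}F_{cb}^{-1}F_{bc}F_{ac}^{-1}F_{ca}F_{ba}^{-1}$.
This product equals $1$ when two parameters coincide, so $\Pi-1$ is
divisible by $V$. Moreover,
\[
F_{ba}^{-1}\,\Pi\,F_{ba}=(1+F_{ba}^{-1}G_{ab})(1+F_{cb}^{-1}G_{bc})
(1+F_{ac}^{-1}G_{ca}).
\]

Thus in both cases $G=0$ implies the equation for all $a,b,c$. If $G\neq0$
has lowest part $X\in\cV_m$, then the equation on $\Gamma$ implies
$\sigma X(v)=0$.

Substitute (\ref{frame}) into (\ref{Bianchi}) and cancel $\cN$ on the
right. The coefficients of $\partial^1$ and $\partial^0$ give
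\begin{align*}
&\cyc\big(T_c(G_{ab})\rho_c-T_aT_b(\rho_c)G_{ab}\big)=0,\\
&\cyc\big(c^{-1}\Delta_cG_{ab}-T_aT_b(\rho_c)\,\partial G_{ab}
+T_c(G_{ab})\omega'_c-T_aT_b(\omega_c)G_{ab}\big)=0 .
\end{align*}
In degree $m+1$ these are
\[
\cyc c\,(X_x-[r,X])=0,\qquad
\cyc c\,\big(\tfrac12(X_y+X_{xx})-rX_x+X\omega'-\omega X\big)=0 .
\]
If $h_{m-3}(v)\ne0$, both brackets vanish by lemma \ref{l1}. After the
elimination of $X_x$ and $X_{xx}$ from the second one, we see that every
coefficient of $X$ satisfies the linear system
\begin{equation}\label{lin}
X_x=[r,X],\qquad X_y=[r^2-r_x,X]+2\omega X-2X\omega' .
\end{equation}
We have proved the following.

\begin{st}\label{s3}
Let $h_k(v)\ne0$ for all $k$. Suppose that the system (\ref{lin}) with the
coefficients (\ref{datam}), respectively (\ref{datas}), has only the zero
solution. If (\ref{mKP}), respectively (\ref{SM}), holds on a curve with
direction $v$, then it holds for all $a,b,c$.
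\end{st}

The system (\ref{lin}) is overdetermined. For $N=1$ it implies
$(\omega-\omega')_xX=0$, so the hypothesis is satisfied as soon as
\[
(\log\Psi)_{xxx}\ne0,\qquad\text{respectively}\qquad
(\Phi_y/\Phi_x)_{xx}\ne0 .
\]
For any $N$, cross-differentiation of (\ref{lin}) gives an equation
$UX=XU'$, where $U,U'$ depend on a finite jet of $\Psi$ or $\Phi$ in $x,y$.
It forces $X=0$ if $U(0)$ and $U'(0)$ have no common eigenvalue. This is so
for scalar multiples of $I$ with $(\omega-\omega')_x(0)\neq0$, and
therefore on an open dense set of jets.

\section{Multicomponent KP hierarchy}
Let now $N\ge2$, and let $A_i=\sum_\alpha a_{i\alpha}E_\alpha$ be arbitrary
diagonal matrices. Matrix entries are denoted by superscripts. We assume
that
\begin{equation}\label{norm}
\partial_{\gamma,1}\phi^{\beta\beta}=\phi^{\beta\gamma}\phi^{\gamma\beta},
\qquad\gamma\ne\beta .
\end{equation}
These first-order relations normalize the diagonal of the potential. They
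hold for every potential which comes from a Cauchy--Baker--Akhiezer
function \cite{BK2}. Join the indices $\beta\ne\gamma$ by an edge if
$\phi^{\beta\gamma}\ne0$ or $\phi^{\gamma\beta}\ne0$, and call $\phi$
{\em indecomposable} if this graph is connected. A set of directions in
$\mathbb C^{3N}$ is called {\em generic} if all their coordinates are
algebraically independent over $\mathbb Q$.

\begin{st}\label{s4}
Take $2N$ generic directions. If $\phi$ is indecomposable, satisfies
(\ref{norm}), and the off-diagonal entries of $M$ vanish on $2N$ curves
with these directions, then $M=0$ identically. On the other hand, for any
$2N-1$ of the corresponding lines there is an indecomposable $\phi$
satisfying (\ref{norm}) for which $M$ vanishes on these lines, but not
identically.
\end{st}

For a polynomial $f(A)$ and $\beta\ne\gamma$ put
\[
\langle f\rangle_{\beta\gamma}=\sum_{i,j,k}\epsilon_{ijk}\,
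f(A_i)\,a_{j\beta}\,a_{k\gamma}.
\]
This determinant vanishes identically only if $f$ is a linear combination
of $a_\beta$ and $a_\gamma$. So if $n$ monomials are distinct and different
from $a_\beta,a_\gamma$, their brackets are linearly independent. The
matrix of the values of these brackets at $n$ generic directions is then
nonsingular.

\begin{lem}\label{l2}
Let $p\ge3$. Take a tree on the vertices $1,\dots,N$ with oriented edges
$(\beta,\gamma)$, and for each edge put
\begin{equation}\label{f}
f^{\beta\gamma}=\sum_\delta\xi^{\beta\gamma}_\delta a_\delta^p
+a_\gamma\sum_{\delta\ne\gamma}\zeta^\gamma_\delta a_\delta^{p-1}
-a_\beta\sum_{\delta\ne\beta}\zeta^\beta_\delta a_\delta^{p-1}.
\end{equation}
The values of the brackets $\langle f^{\beta\gamma}\rangle_{\beta\gamma}$
at $2N$ generic directions form a nonsingular system of $2N(N-1)$ linear
forms in the $2N(N-1)$ unknowns $\xi,\zeta$.
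\end{lem}
The determinant of the system is a polynomial in the directions with
integer coefficients. It suffices to show that it is not the zero
polynomial. Attach two of the directions to each vertex $\delta$. In these
two directions replace $a_{i\alpha}$ by $\varepsilon a_{i\alpha}$ for all
$\alpha\ne\delta$. Also replace every $\xi$ by $\varepsilon\xi$. Divide
each equation by the lowest power of $\varepsilon$ in it and let
$\varepsilon\to0$. Since $p\ge3$, the equations attached to $\delta$ become
\[
\big\langle\,\xi^{\beta\gamma}_\delta a_\delta^p
+(\zeta^\gamma_\delta a_\gamma-\zeta^\beta_\delta a_\beta)\,a_\delta^{p-1}
\big\rangle_{\beta\gamma}=0,\qquad\zeta^\delta_\delta:=0,
\]
two for each edge. Take $\delta$ as the root of the tree and move away from
it. At each edge the unknown $\zeta$ at the nearer end is already known to
be zero. If $\kappa$ is the farther end, the two equations involve only the
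monomials $a_\delta^p$ and $a_\kappa a_\delta^{p-1}$. They give
$\xi^{\beta\gamma}_\delta=\zeta^\kappa_\delta=0$. So the limiting system is
nonsingular, and the lemma follows.

We turn to statement \ref{s4}. For $\beta\ne\gamma$ define
\begin{align*}
&P^{\beta\gamma}=(\partial_{\gamma,1}\phi-\phi E_\gamma\phi)^{\beta\gamma},
\qquad
Q^{\beta\gamma}=-(\partial_{\beta,1}\phi-\phi E_\beta\phi)^{\beta\gamma},\\
&Z_A^{\beta\gamma}=Y_A^{\beta\gamma}-a_\gamma T_AP^{\beta\gamma}
+a_\beta Q^{\beta\gamma},\qquad
H_A^\beta=Y_A^{\beta\beta}\big|_{a_\beta=0}.
\end{align*}
The terms with $P$ and $Q$ cancel in (\ref{M}), so that
\begin{equation}\label{MZ}
M^{\beta\gamma}=\sum_{i,j,k}\epsilon_{ijk}\,
T_{A_k}(Z^{\beta\gamma}_{A_i})\,a_{j\beta}\,a_{k\gamma}.
\end{equation}
We first show that all $Z$ and $H$ vanish. Otherwise there is a largest
$p\ge1$ such that all $Z_A$ have order at least $p$, and all $H_A$ have
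order at least $p-1$, in the entries of $A$. Note that the $H_A$ have order
at least $2$ by (\ref{norm}).

Let $A,B$ be disjoint, with $a_\gamma=b_\beta=0$. The entry $\beta\gamma$
of (\ref{Ydis}) can be written as
\[
Z^{\beta\gamma}_{A+B}=Z^{\beta\gamma}_A+T_AZ^{\beta\gamma}_B
+\sum_\delta\hat\phi^{\beta\delta}b_\delta Y_A^{\delta\gamma}
-\sum_\delta T_A(Y_B^{\beta\delta})\,a_\delta\,\phi^{\delta\gamma}.
\]
In the first sum only indices with $a_\delta=0$ contribute, so
$Y_A^{\delta\gamma}$ is either $Z_A^{\delta\gamma}$ or $H_A^\gamma$. In the
same way $Y_B^{\beta\delta}$ in the second sum is either
$Z_B^{\beta\delta}$ or $H^\beta_B$. Hence, up to terms of degree greater
than $p$,
\begin{equation}\label{add}
Z^{\beta\gamma}_{A+B}\equiv Z^{\beta\gamma}_A+Z^{\beta\gamma}_B
+\phi^{\beta\gamma}\,(b_\gamma H^\gamma_A-a_\beta H^\beta_B).
\end{equation}
Similarly, the entry $\beta\beta$ of (\ref{Ydis}) at $a_\beta=b_\beta=0$
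shows that $H^\beta_{A+B}$ and $H^\beta_A+H^\beta_B$ agree in degree $p-1$.
So the part of degree $p-1$ of $H^\beta_A$ has the form
$\sum_{\delta\ne\beta}\zeta^\beta_\delta a_\delta^{p-1}$. Now apply
(\ref{add}) repeatedly. Split off $a_\gamma E_\gamma$ first, then
$a_\beta E_\beta$, and then the remaining entries one by one. The part of
degree $p$ of $Z^{\beta\gamma}_A$ is found to be
\begin{equation}\label{Zp}
\sum_\delta\tilde\xi^{\beta\gamma}_\delta a_\delta^p+\phi^{\beta\gamma}
\Big(a_\gamma\sum_{\delta\ne\gamma}\zeta^\gamma_\delta a_\delta^{p-1}
-a_\beta\sum_{\delta\ne\beta}\zeta^\beta_\delta a_\delta^{p-1}\Big)
\end{equation}
with some functions $\tilde\xi$ of the times. By (\ref{MZ}), the bracket
$\langle\cdot\rangle_{\beta\gamma}$ of (\ref{Zp}) vanishes at all $2N$
directions.

If $p\le2$, all $\zeta$ vanish by (\ref{norm}). If $p\ge3$, choose a
spanning tree whose edges $(\beta,\gamma)$ have $\phi^{\beta\gamma}\ne0$.
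On these edges (\ref{Zp}) is $\phi^{\beta\gamma}$ times a form (\ref{f})
with coefficients in the field of fractions. Lemma \ref{l2} gives $\zeta=0$
in this case as well. For every pair $\beta\ne\gamma$ only the monomials
$a_\delta^p$ remain in (\ref{Zp}). For $p=1$ the monomials
$a_\beta,a_\gamma$ are absent, by the choice of $P$ and $Q$. The remark
preceding lemma \ref{l2} now gives $\tilde\xi=0$. This contradicts the
choice of $p$, so $Z=H=0$.

It remains to deduce that $\cK=0$. Taking $A=\varepsilon I$ in $Z=0$ we get
$Y_*^{\beta\gamma}=P^{\beta\gamma}-Q^{\beta\gamma}$. Then (\ref{C}) gives
\[
\cC^{\beta\gamma}(A,B)=a_\beta b_\beta\,Q^{\beta\gamma}
-a_\gamma b_\gamma\,T_AT_BP^{\beta\gamma},\qquad\beta\ne\gamma .
\]
This expression is symmetric in $A,B$ and vanishes for disjoint $A,B$. For
disjoint $A,B$ the diagonal of $\cC$ also vanishes, because $H=0$. By
(\ref{Ldis}), each $\cL_A$ is a product of shifted operators
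$\cL_{a_\alpha E_\alpha}$, and $\cK(aE_\beta,bE_\gamma)=0$ for
$\beta\ne\gamma$.

In $\cK(aE_\beta,bE_\beta)$ only the entry $\beta\beta$ can be nonzero. By
(\ref{norm}), $Y_*^{\beta\beta}=\partial_{\beta,1}\phi^{\beta\beta}
-(\phi^{\beta\beta})^2$. So this entry is $abK_{ab}$, where $K_{ab}$ and
$L_a$ are built from the scalar $\phi^{\beta\beta}$ and the times
$t_{\beta,k}$. The equations $Z^{\beta\gamma}_{aE_\beta}=0$ and
$Z^{\gamma\beta}_{aE_\beta}=0$ read
\[
T_a\phi^{\beta\gamma}=aL_a\phi^{\beta\gamma},\qquad
\phi^{\gamma\beta}=aL_a^\dagger\,T_a\phi^{\gamma\beta},
\]
where $L_a^\dagger=a^{-1}-\partial+w_a$. Applying them twice, in both
orders, one obtains $K_{ab}\phi^{\beta\gamma}=0$ and
$K_{ab}T_aT_b\phi^{\gamma\beta}=0$. The vertex $\beta$ has a neighbour, so
$K_{ab}=0$.

Thus any two adjacent elementary steps in the product $T_B(\cL_A)\cL_B$ can
be interchanged. Therefore $\cK(A,B)=0$ for all $A,B$, and $M=0$ by
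(\ref{MK}).

To prove the second half of statement \ref{s4}, take
\[
\phi^{\beta\beta}=\sum_{\delta\ne\beta}\sum_{p\ge3}(p-1)\,
\zeta^\beta_{\delta,p}\,t_{\delta,p-1},\qquad
\phi^{1\gamma}=\exp\Big(\sum_\delta\sum_{p\ge3}p\,
\xi^{1\gamma}_{\delta,p}\,t_{\delta,p}\Big)\quad(\gamma\ne1)
\]
with constant $\xi,\zeta$, and let all other entries be zero. This $\phi$
is indecomposable and satisfies (\ref{norm}). The quantities
$n^\beta_i=\Delta_{A_i}\phi^{\beta\beta}$ and
$\mu_i=T_{A_i}\phi^{1\gamma}/\phi^{1\gamma}$ do not depend on the times. We
have
\[
T_{A_k}Y_{A_i}^{\beta\beta}=n^\beta_i-a_{i\beta}
(\phi^{\beta\beta}+n^\beta_k+n^\beta_i)(\phi^{\beta\beta}+n^\beta_k),
\]
and $M^{\beta\beta}=0$ by antisymmetry. The only entries of $M$ which can
be nonzero are
\[
M^{1\gamma}=\phi^{1\gamma}\sum_{i,j,k}\epsilon_{ijk}\,a_{j1}a_{k\gamma}\,
\mu_k\,\big(\mu_i-1-a_{i1}n^1_i+a_{i\gamma}\mu_in^\gamma_i\big).
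\]
The sum here does not depend on the times and begins in degree $5$. Its
part of degree $p+2$ is the bracket of the form (\ref{f}) with coefficients
$\xi_{\delta,p},\zeta_{\delta,p}$, plus a polynomial in the constants with
smaller $p$. Apply lemma \ref{l2} to the star with centre $1$, for
$p=3,4,\dots$ in turn. It shows that the restrictions of these sums to the
$2N$ lines can be made equal to arbitrary series $O(s^5)$. We make them
zero on the given $2N-1$ lines and nonzero on the last one. This completes
the proof.

\section{$\tau$-function and addition formulae}
Let $N=1$, $\tau(0)\ne0$, $F=\log\tau$ and $\phi=-F_x$. With $g_{ab}$ as in
(\ref{g}), the differential Fay identity is
\begin{equation}\label{Fay}
\frac{\tau(t)\,\tau(t+[a]+[b])}{\tau(t+[a])\,\tau(t+[b])}=g_{ab},\qquad
[a]=(a,a^2/2,a^3/3,\dots).
\end{equation}
By the theorem of Takasaki and Takebe \cite[Appendix B]{TT}, $\tau$ is a KP
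$\tau$-function if and only if (\ref{Fay}) holds for all $a,b$.

\begin{st}\label{s5}
Let (\ref{Fay}) hold on a curve $\Gamma$ as in statement \ref{s2}. Then
either $F_{xx}$ is constant, or $\tau=e^h\tau_0$, where $\tau_0$ is a KP
$\tau$-function, $h_x=0$ and $\Delta_a\Delta_bh=0$ on $\Gamma$. Every such
product satisfies (\ref{Fay}) on $\Gamma$. In both cases the field
$2F_{xx}$ coincides with the field of a KP $\tau$-function.
\end{st}

Put $\varrho_{ab}=\Delta_a\Delta_bF-\log g_{ab}$. This series is symmetric
and vanishes on $\Gamma$. It is divisible by $a^2b^2$, since both of its
terms equal $b\,\Delta_aF_x+O(b^2)$. We have
$\partial\varrho=-(g_x+zg)/g$, so $\phi$ satisfies (\ref{curve}). If
$F_{xx}$ is not constant, then $K=0$ by statement \ref{s2}.

For $u_{ab}=(b^{-1}-a^{-1})g_{ab}$ one has
$T_cu_{ab}=u_{ab}+z_{bc}-z_{ac}$ and $\cyc u_{ab}=0$. Hence
\[
T_c(u_{ab})u_{ac}-T_b(u_{ac})u_{ab}=\cyc z_{ab}u_{ab}=\cyc K_{ab}=0 ,
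\]
which means that $\Delta_c\varrho_{ab}=\Delta_b\varrho_{ac}$.

A series $\eta_b=O(b)$ with $\Delta_c\eta_b=\Delta_b\eta_c$ has the form
$\Delta_bf$ for a unique $f$ vanishing at $t=0$. Indeed,
$\Delta_b=e^{\nabla_b}-1$ with $\nabla_b=\sum b^k\partial_k/k$. The
invertible operators $\nabla_b/\Delta_b$ and $\nabla_c/\Delta_c$ reduce the
claim to the Poincar\'e lemma. We get $\varrho_{ab}=\Delta_b\eta_a$, and
$\eta_a$ is divisible by $a^2$ by uniqueness. The symmetry of $\varrho$
gives in the same way $\eta_a=\Delta_ah$. The coefficient of $a$ shows that
$h_x=0$.

So $\varrho_{ab}=\Delta_a\Delta_bh$. A factor $e^{\pm h}$ does not change
$g_{ab}$. Therefore $\tau_0=e^{-h}\tau$ satisfies (\ref{Fay}) for all
$a,b$, and it is a KP $\tau$-function. The same observation proves the
converse.

Finally, a constant value $F_{xx}=\beta$ is realized by
\[
\tau_0=\exp\Big(\tfrac12\sum_{k\ge1}(-1)^{k-1}k\,\beta^kt_k^2\Big),
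\]
for which both sides of (\ref{Fay}) equal $1+\beta ab$. Statement \ref{s5}
is proved.

The diagonal $b=a$ is nonresonant. After the shift $t\to t-[a]$, identity
(\ref{Fay}) on the diagonal becomes
\[
\tau(t+[a])\,\tau(t-[a])=\tau^2\Big(1+\sum_{k\ge1}a^{k+1}
\partial_1\partial_k\log\tau\Big).
\]
In terms of the Hirota derivatives $D_k$, the elementary Schur polynomials
$p_k$ and $\tilde D=(D_1,D_2/2,D_3/3,\dots)$, this is the sequence
\begin{equation}\label{row}
\big(2p_{k+1}(\tilde D)-D_1D_k\big)\,\tau\cdot\tau=0,\qquad k\ge3 .
\end{equation}
Thus for every solution of (\ref{row}) with $\tau(0)\neq0$ the field
$2\partial_x^2\log\tau$ solves the whole KP hierarchy. The factor $e^h$
cannot be omitted from statement \ref{s5}. By (\ref{ex}), the function
$\exp(8t_2t_4-9t_3^2)\,\tau_0$ satisfies (\ref{row}) for any KP
$\tau$-function $\tau_0$, but it is not itself a KP $\tau$-function.

\end{document}
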